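\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}

\swapnumbers
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem{rem}[defin]{Remark}
\newtheorem{ex}[defin]{Example}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\eloc}{\varepsilon_{\mathrm{loc}}}
\newcommand{\vfi}{\varphi}
\newcommand{\norm}[1]{\| #1\|_1}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\Tr}{Tr}
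\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\val}{val}

\begin{document}

\centerline{\Large\bf Quantum $f$-divergences and approximate error correction}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A quantum channel that preserves the distinguishability of any two states of a convex code
can be reversed on the whole code. We determine the approximate form of this theorem.
Suppose that the channel increases the optimal error probability of every binary
discrimination problem within the code by at most $\ep$. Then a single channel recovers
all code states up to $O(\sqrt{\ep\log n})$ in trace norm, where $n$ is the dimension of the
linear span of the code. This order is optimal, jointly in $\ep$ and $n$, for all $n\ge8$.
In particular, the exact theorem has no dimension-free version: a channel can be almost
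isometric on the span of a code, and almost reversible on each pair of its states, while
every global recovery has almost zero worst-case fidelity. We also ask which quantum
$f$-divergences certify correctability uniformly in the dimension. Under a regularity
assumption on the operator convex function $f$, this happens if and only if $f$ grows at
least like $x\log x$. Thus the relative entropy is the borderline case. The R\'enyi relative
entropies of order below one, the fidelity and the Chernoff distance all fail.
\end{abstract}

\section{Introduction}

Noise acting on a finite-dimensional quantum system is described by a \emph{channel}, i.e., a
completely positive trace-preserving map $\Phi$. A set $\C$ of states is \emph{correctable}
if there is a channel $\Psi$ with $\Psi(\Phi(\rho))=\rho$ for all $\rho\in\C$. Although this
condition involves all the states at once, it can be tested on two states at a time. In
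classical statistics this is the theorem of Halmos and Savage \cite{HS} that pairwise
sufficiency implies sufficiency. The quantum theory goes back to Petz \cite{Petz}; see also
\cite{JP}. Hiai, Mosonyi, Petz and B\'eny \cite[Theorem 7.1]{HMPB} proved that $\C$ is
correctable as soon as $\Phi$ preserves one $f$-divergence, taken from a large class, on the
pairs from the convex hull of $\C$. In the exact setting it therefore makes no difference
whether one uses the relative entropy
\[
S(\rho\|\sigma):=\Tr\rho(\log\rho-\log\sigma)
\]
or, say, the R\'enyi relative entropy of order $1/2$.

Blume-Kohout, Ng, Poulin and Viola \cite{BNPV} based their theory of preserved information on
the weighted trace distances
\begin{equation}\label{helstrom}
\norm{p\rho-(1-p)\sigma},\qquad \rho,\sigma\in\C,\quad p\in[0,1],
\end{equation}
on a convex set $\C$; see also \cite{TV}. These give the optimal error probabilities of
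binary state discrimination. That their preservation implies correctability was shown in
\cite{BNPV} under additional assumptions, and in full generality by Jen\v cov\'a \cite{Jencova},
using Frenkel's integral formula for the relative entropy \cite{Frenkel}. Recent extensions of
the exact theory cover positive maps \cite{vLW} and von Neumann algebras \cite{HMT}.

Realistic noise preserves none of these quantities exactly, so one would like to know what
follows from their approximate preservation. For the relative entropy the answer is known.
Following Fawzi and Renner \cite{FR}, Junge, Renner, Sutter, Wilde and Winter \cite{JRSWW}
showed that a loss of at most $\ep$ allows recovery with error $2\sqrt\ep$, in every
dimension. For the distances \eqref{helstrom}, the approximate theory was left open in
\cite{BNPV}. Jen\v cov\'a \cite{Jencova} obtained a recovery bound that depends on the
max-relative entropies between the states. For a general code, such a comparison with a fixed
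reference state costs a power of the dimension. To our knowledge it was not known whether any
dependence on the dimension is needed.

We answer this question completely, up to absolute constants. Let $n\ge8$. Consider all
channels and all convex codes whose span has dimension at most $n$, such that each of the
distances \eqref{helstrom} decreases by at most $\ep$. The worst possible error of the best
recovery channel is then of the exact order
\begin{equation}\label{law}
\min\big\{1,\sqrt{\ep\log n}\big\}.
\end{equation}
The same law holds under the stronger hypothesis that each pair of code states can be recovered
up to $\ep$ by a channel depending on the pair. Thus \eqref{law} is the sharp quantitative form
of the Halmos--Savage theorem for convex models, both classical and quantum.

Section \ref{sec:def} introduces the quantities that we compare. In Section
\ref{sec:ensembles} we study the Holevo information that a channel destroys in an ensemble.
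The main observation is that the label of a state can be disclosed through $O(\log n)$ noisy
bits, each of which changes the conditional state only by a bounded factor. Section
\ref{sec:upper} combines this with the results of \cite{Frenkel,JRSWW} to prove the upper bound
in \eqref{law}. The lower bound is proved in Section \ref{sec:lower}. It starts from the
classical fact that, for more than two hypotheses, comparing experiments by binary tests is
weaker than comparing them by post-processing \cite{KM,Torgersen}. We arrange $\log n$ copies
of this gap so that the losses in any one binary test telescope, while the obstructions to
recovery remain.

In Section \ref{sec:fdiv} we return to $f$-divergences and show that the measures which are
equivalent in \cite{HMPB} separate once errors are allowed. If $f(x)=o(x\log x)$, then no
quantum extension of the classical $f$-divergence gives a dimension-free recovery bound. For
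the standard quantum $f$-divergences with a regular representing measure, this is the only
obstruction. Section \ref{sec:closing} lists what we leave open.

\section{Pairwise distinguishability: definitions and basic properties}\label{sec:def}

All Hilbert spaces are finite-dimensional, logarithms are natural, and inverses are taken on
supports. A \emph{code} is a non-empty compact convex set $\C$ of density operators on a
Hilbert space $\mathcal H$. Its \emph{dimension} is the dimension of its real linear span. This is
at most $(\dim\mathcal H)^2$, and at most $k$ if $\C$ is the convex hull of $k$ states. We write
$[\rho,\sigma]$ for the segment between two states and
$F(\rho,\sigma):=\norm{\rho^{1/2}\sigma^{1/2}}$ for their fidelity. For a fixed channel $\Phi$
and states with $\supp\rho\le\supp\sigma$, let
\[
\Delta(\rho\|\sigma):=S(\rho\|\sigma)-S(\Phi(\rho)\|\Phi(\sigma))\ge0 .
\]

\begin{defin}\label{def:losses}
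Let $\Phi$ be a channel and $\C$ a code on its input space. The \emph{recovery error} and the
\emph{pairwise recovery error} are
\[
\delta(\Phi,\C):=\min_\Psi\max_{\rho\in\C}\norm{\rho-\Psi(\Phi(\rho))},\qquad
\delta_2(\Phi,\C):=\sup_{\rho,\sigma\in\C}\delta(\Phi,[\rho,\sigma]),
\]
where $\Psi$ runs over channels. The \emph{testing loss} and the \emph{local entropy loss} are
\begin{align*}
\ep_T(\Phi,\C)&:=\max_{\rho,\sigma\in\C,\ p\in[0,1]}
\big\{\norm{p\rho-(1-p)\sigma}-\norm{p\Phi(\rho)-(1-p)\Phi(\sigma)}\big\},\\
\eloc(\Phi,\C)&:=\sup\{\Delta(\rho\|\sigma)\,:\,\rho,\sigma\in\C,\ \sigma/3\le\rho\le3\sigma\}.
\end{align*}
We omit the arguments when they are clear.
\end{defin}

The optimal error probability for discriminating $\rho$ and $\sigma$ with priors $p$ and $1-p$
is $(1-\norm{p\rho-(1-p)\sigma})/2$. Hence $\ep_T/2$ is its largest increase under $\Phi$.

We use two results from the literature. The first is Frenkel's formula \cite{Frenkel}, in the
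form given in \cite{HT}: if $\supp\rho\le\supp\sigma$, then
\begin{equation}\label{frenkel}
S(\rho\|\sigma)=\int_1^\infty\Big(\frac1\gamma\Tr(\rho-\gamma\sigma)_+
+\frac1{\gamma^2}\Tr(\sigma-\gamma\rho)_+\Big)\,d\gamma .
\end{equation}
The second is the universal recovery theorem \cite{JRSWW}: for every $\sigma$ and $\Phi$ there
is a channel $\Psi_\sigma$ such that
\begin{equation}\label{universal}
-2\log F\big(\rho,\Psi_\sigma(\Phi(\rho))\big)\le\Delta(\rho\|\sigma)
\qquad\text{whenever }\supp\rho\le\supp\sigma .
\end{equation}

\begin{prop}\label{prop:basic}
For every channel and every code,
\[
\tfrac25\,\eloc\le\ep_T\le\delta_2\le\delta .
\]
\end{prop}
\begin{proof}
The last inequality is obvious. Let $X:=p\rho-(1-p)\sigma$. If $\Psi$ recovers $\rho$ and
$\sigma$ up to $\delta_2$, then $\norm{\Phi(X)}\ge\norm{\Psi(\Phi(X))}\ge\norm X-\delta_2$,
which gives the middle inequality.

Now let $\sigma/3\le\rho\le3\sigma$. The integrand in \eqref{frenkel} vanishes for
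$\gamma\ge3$, both for this pair and for its image. Since $\Tr Y_+=(\norm Y+\Tr Y)/2$ and $\Phi$
preserves the trace, each of the two traces in \eqref{frenkel} decreases by at most
$(1+\gamma)\ep_T/2$. Hence
\[
\Delta(\rho\|\sigma)\le\frac{\ep_T}2\int_1^3(1+\gamma)\Big(\frac1\gamma+\frac1{\gamma^2}\Big)d\gamma
=\Big(\frac43+\log3\Big)\ep_T\le\frac52\,\ep_T .\qedhere
\]
\end{proof}

\begin{rem}
It is essential that mixtures of code states are tested, too. Consider $n$ orthogonal states
$x=1,\dots,n$, and the classical channel that outputs the unordered pair $\{x,x'\}$ with
$x'\ne x$ chosen uniformly. On pairs of the $n$ original states, the distances \eqref{helstrom}
decrease by at most $1/(n-1)$. Yet a uniformly chosen $x$ cannot be guessed with probability above $1/2$. This is
the difference between identification and transmission \cite{AD,HW}. For this reason codes are
convex here, as they are in \cite{BNPV}.
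\end{rem}

\section{Preliminaries on ensembles}\label{sec:ensembles}

Fix a channel $\Phi$. With $S(\rho):=-\Tr\rho\log\rho$, define
$G(\rho):=S(\Phi(\rho))-S(\rho)$. For a finite ensemble $\E=\{p_i,\rho_i\}$ with barycenter
$\sigma$, the Holevo information lost under $\Phi$ is
\begin{equation}\label{Lambda}
\Lambda(\E):=\sum_ip_i\,\Delta(\rho_i\|\sigma)=\sum_ip_iG(\rho_i)-G(\sigma).
\end{equation}
The first expression shows that $0\le\Lambda(\E)\le\sum_ip_iS(\rho_i\|\sigma)\le H(p)$, where $H$
is the Shannon entropy. The second then shows that $G$ is convex. Consequently, for fixed states
$\rho_i$, the quantity $\Lambda(\E)$ is a concave function of $p$.

Let $\theta$ be the random label of the state, and let $Y$ be a finite-valued random variable
defined jointly with it. We write
\[
\rho[Y]:=\Ex(\rho_\theta\,|\,Y),\qquad \Lambda(Y):=\Ex\,G(\rho[Y])-G(\sigma).
\]
Thus $\Lambda(Y)$ is the loss \eqref{Lambda} for the ensemble of conditional states, and it depends
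only on the joint distribution of $\theta$ and $Y$.

\begin{lemma}\label{lemma:Lambda}
If $\theta\to Y\to Z$ is a Markov chain, then $\Lambda(Z)\le\Lambda(Y)$. Moreover,
$\Lambda(\theta)\le\Lambda(Y)+H(\theta|Y)$ for every $Y$.
\end{lemma}
\begin{proof}
The Markov property gives $\rho[Z]=\Ex(\rho[Y]\,|\,Z)$, so the first assertion is Jensen's
inequality for $G$. The difference $\Lambda(\theta)-\Lambda(Y)$ is the average over $y$ of the
loss of the ensemble conditioned on $Y=y$, and this loss is at most $H(\theta|Y=y)$.
\end{proof}

\begin{lemma}\label{lemma:minimax}
Let $\D$ be a code such that $\Lambda(\E)\le\lambda$ for every finite ensemble $\E$ of states
in $\D$. Then $\delta(\Phi,\D)\le2\sqrt\lambda$.
\end{lemma}
\begin{proof}
Let $\E=\{p_i,\rho_i\}$ have positive weights and barycenter $\sigma$. For any two states,
$\norm{\rho-\rho'}^2\le4(1-F(\rho,\rho')^2)\le-8\log F(\rho,\rho')$. Hence, by \eqref{universal},
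\[
\sum_ip_i\norm{\rho_i-\Psi_\sigma(\Phi(\rho_i))}\le2\sum_ip_i\sqrt{\Delta(\rho_i\|\sigma)}
\le2\sqrt\lambda .
\]
The function $(\Psi,\E)\mapsto\sum_ip_i\norm{\rho_i-\Psi(\Phi(\rho_i))}$ is continuous and convex
on the compact convex set of channels, and affine in the finitely supported measure $\E$. The
minimax theorem \cite{Fan} gives one $\Psi$ for which it is at most $2\sqrt\lambda$ for all $\E$,
and in particular for all point masses.
\end{proof}

The next lemma is the key step. It bounds the loss for any observation that never excludes a
value of the label. The bound has no additive error term, although the proof uses a code with
a non-zero probability of error.

\begin{lemma}\label{lemma:search}
Let $\theta$ take $N$ values, each with positive probability, and let all $\rho_\theta$ lie in a
code $\C$. Let $Z$ be finite-valued, with $\Prob(Z=z\,|\,\theta=i)\ge\kappa>0$ for all $i$ and $z$.
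Then
\[
\Lambda(Z)\le M\,\eloc(\Phi,\C),\qquad M:=\lceil28\log(4N/\kappa)\rceil .
\]
\end{lemma}
\begin{proof}
By Hoeffding's inequality, at most $2^Me^{-M/8}$ words of $\{0,1\}^M$ lie within Hamming
distance $M/4$ of a given word. Since $N\le e^{M/8}$, a greedy choice gives words
$c_1,\dots,c_N$ with mutual distances at least $M/4$. Let $Y=(Y_1,\dots,Y_M)$ be obtained from
$c_\theta$ by flipping each bit independently with probability $1/4$.

We first show that $\Lambda(Y)\le M\eloc$. Fix the values of $Y_1,\dots,Y_{k-1}$, and let
$\omega\in\C$ be the corresponding conditional state. Let $\omega_b\in\C$ be the state after
conditioning also on $Y_k=b$. This last conditioning multiplies the weight of each label by a
ratio of two numbers in $[1/4,3/4]$. Hence $\omega/3\le\omega_b\le3\omega$. With $q_b$ the
conditional probability of $Y_k=b$,
\[
\sum_bq_bG(\omega_b)-G(\omega)=\sum_bq_b\,\Delta(\omega_b\|\omega)\le\eloc .
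\]
Averaging over the earlier bits and summing over $k$ gives the claim.

It remains to realize $Z$ as a post-processing of $Y$. Let $\hat\theta$ be the index of a
codeword nearest to $Y$. The Bhattacharyya coefficient of one noisy bit is $\sqrt3/2$, so the
union bound gives, for every $i$,
\[
\Prob(\hat\theta\ne i\,|\,\theta=i)\le N(\sqrt3/2)^{M/4}\le Ne^{-M/28}\le\kappa/4 .
\]
Put $P_{ij}:=\Prob(\hat\theta=j\,|\,\theta=i)$ and $Q_{iz}:=\Prob(Z=z\,|\,\theta=i)$. In the
operator norm on $\ell_\infty^N$ we have $\|P-I\|\le\kappa/2$, and hence $\|P^{-1}-I\|\le\kappa$.
Every entry of $W:=P^{-1}Q$ thus differs from the corresponding entry of $Q$ by at most
$\kappa$, and so is non-negative. The rows of $W$ sum to one, because those of $P$ and $Q$ do.
Applying the transition matrix $W$ to $\hat\theta$ therefore produces a variable that has the
same joint distribution with $\theta$ as $Z$. Lemma \ref{lemma:Lambda} gives
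$\Lambda(Z)\le\Lambda(Y)$.
\end{proof}

\section{The recovery bound}\label{sec:upper}

\begin{thm}\label{thm:upper}
Let $\Phi$ be a channel and $\C$ a code.
\begin{enumerate}
\item\label{item:dim}
If $\C$ has dimension at most $n$, where $n\ge2$, then
\[
\delta(\Phi,\C)\le150\sqrt{\eloc\log n}\le240\sqrt{\ep_T\log n}\le240\sqrt{\delta_2\log n}.
\]
\item\label{item:radius}
Assume that there are $\sigma_0\in\C$ and $R\ge1$ with $\rho\le R\sigma_0$ for all $\rho\in\C$.
If $\eloc\le\ep$ for some $\ep\in(0,1/2]$, then, whatever the dimension of $\C$,
\[
\delta(\Phi,\C)\le C\sqrt{\ep\log(R/\ep)},
\]
where $C$ is an absolute constant.
\end{enumerate}
\end{thm}
\begin{proof}
For $\sigma_0\in\C$, consider the contracted code $\D:=\{(\rho+\sigma_0)/2:\rho\in\C\}$. It contains
$\sigma_0$, and every $\rho\in\C$ equals $2\omega-\sigma_0$ for some $\omega\in\D$. Hence
$\delta(\Phi,\C)\le3\delta(\Phi,\D)$, and Lemma \ref{lemma:minimax} gives
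\begin{equation}\label{reduction}
\delta(\Phi,\C)\le6\sup\nolimits_{\E}\sqrt{\Lambda(\E)},
\end{equation}
where $\E$ runs over the finite ensembles in $\D$.

\ref{item:dim} We may assume that the dimension is exactly $n$. Choose
$\tau_1,\dots,\tau_n\in\C$ spanning a simplex of maximal volume in the affine hull of $\C$, and
let $\sigma_0$ be their average. By maximality, the barycentric coordinates of any $\rho\in\C$ are
at most $1$ in absolute value. Thus $\rho^\flat:=(n\sigma_0-\rho)/(n-1)$ has non-negative
coordinates, and
\begin{equation}\label{center}
\sigma_0=\frac1n\,\rho+\Big(1-\frac1n\Big)\rho^\flat,\qquad\rho^\flat\in\C .
\end{equation}

Let $\E$ be an ensemble in $\D$. The points $(\omega,G(\omega))$, $\omega\in\D$, lie in an affine
space of dimension $n$. By Carath\'eodory's theorem we may assume, without changing
$\Lambda(\E)$, that $\E$ consists of $N\le n+1$ states $\omega_i=(\rho_i+\sigma_0)/2$ with weights
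$p_i$. Let $\E'$ consist of the same states with weights $p_i':=(p_i+1/N)/2$. Since $\Lambda$ is
concave and non-negative, $\Lambda(\E)\le2\Lambda(\E')$.

Apply \eqref{center} to the average $\rho$ of $\rho_1,\dots,\rho_N$, and put $\rho_0:=\rho^\flat$.
This gives convex decompositions
\[
\omega_i=\sum_{j=0}^Nw_{ij}\rho_j,\qquad w_{ij}\ge\frac1{2nN}\quad\text{for all }i,j .
\]
Define a pair of random variables by $\Prob(Z=i,\theta=j):=p_i'w_{ij}$. Then $\rho[Z]=\omega_Z$,
so $\Lambda(Z)=\Lambda(\E')$. The label $\theta$ takes at most $n+2$ values, and
\[
\Prob(Z=i\,|\,\theta=j)\ge p_i'w_{ij}\ge\frac1{4n(n+1)^2}.
\]
Lemma \ref{lemma:search} yields
\[
\Lambda(\E)\le2\big\lceil28\log\big(16n(n+1)^2(n+2)\big)\big\rceil\,\eloc\le580\,\eloc\log n,
\]
where we used $16n(n+1)^2(n+2)\le72n^4\le n^{10.2}$ for $n\ge2$. The assertion follows from
\eqref{reduction} and Proposition \ref{prop:basic}.

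\ref{item:radius} Now let $\sigma_0$ be the state in the hypothesis. Let $\E$ be an ensemble in
$\D$ with barycenter $\sigma$. Since $\sigma\ge\sigma_0/2$, every $\omega\in\D$ satisfies
$\omega\le2R\sigma$, and hence $\Tr\omega^2\sigma^{-1}\le2R$. Draw $N:=\lceil2R/\ep\rceil$ states
$\omega_1,\dots,\omega_N$ independently from $\E$. Let $\E_N$ be the uniform ensemble on this
sample, and $\bar\omega$ its barycenter. By \eqref{Lambda},
\[
\Lambda(\E)=\Ex\,\Lambda(\E_N)+\Ex\,\Delta(\bar\omega\|\sigma).
\]
The standard bound $S(\bar\omega\|\sigma)\le\Tr\bar\omega^2\sigma^{-1}-1$ and independence give
\[
\Ex\,\Delta(\bar\omega\|\sigma)\le\frac1N\big(\Ex\Tr\omega_1^2\sigma^{-1}-1\big)\le\ep .
\]
For a fixed sample, let $\theta$ be uniform on $\{1,\dots,N\}$. Let $Z$ equal $\theta$ with
probability $1-1/N$, and be an independent uniform label otherwise. Lemma \ref{lemma:search}
applies with $\kappa=1/N^2$, and $H(\theta|Z)\le(1+2\log N)/N$. By Lemma \ref{lemma:Lambda},
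\[
\Lambda(\E_N)\le\lceil28\log(4N^3)\rceil\,\ep+(1+2\log N)\,\ep .
\]
Since $4\le N\le(R/\ep)^3$, the assertion follows from \eqref{reduction}.
\end{proof}

\begin{cor}\label{cor:upper}
If $\C$ is a code on a Hilbert space of dimension $d\ge2$, then
$\delta\le340\sqrt{\ep_T\log d}$. If $\C$ is the convex hull of $k\ge2$ states, then
$\delta\le240\sqrt{\ep_T\log k}$, regardless of the Hilbert space and of the supports and spectra
of the states. In particular, for every code,
\[
\ep_T\le\delta_2\le200\sqrt{\ep_T}.
\]
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:upper}\ref{item:dim} with $n=d^2$, with $n=k$, and with $n=2$ to each
segment in the code.
\end{proof}

\section{Optimality of the bound}\label{sec:lower}

Apart from the last one, the examples in this section are classical. A classical channel is a
stochastic matrix $A$, with entries $A(y|x)$, acting on real vectors. We identify probability
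vectors with diagonal density operators. A classical channel is regarded as a quantum channel
that first measures in the standard basis. Quantum recovery maps give no advantage here, since
measuring their output does not increase its distance from a diagonal state.

We use Blackwell's theorem for two hypotheses \cite{Blackwell,Torgersen}. It states that a pair of
probability vectors $(p,q)$ can be mapped to a pair $(p',q')$ by a stochastic matrix if and only if
$\norm{ap+bq}\ge\norm{ap'+bq'}$ for all $a,b\in\R$.

\begin{lemma}\label{lemma:tensor}
Let $A_1,\dots,A_k$ be classical channels with input set $\X$, and let $c_1,\dots,c_k\in\R$ be
such that $\sum_ic_i\norm{A_iz}\ge0$ for all $z\in\R^\X$. Then
$\sum_ic_i\norm{(A_i\otimes N)z}\ge0$ for every classical channel $N$ and every real vector $z$
on the joint input set.
\end{lemma}
\begin{proof}
For each output $y$ of $N$, let $z_y\in\R^\X$ be the corresponding slice of $(\id\otimes N)z$.
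Then $\norm{(A_i\otimes N)z}=\sum_y\norm{A_iz_y}$.
\end{proof}

Our construction starts from two channels $A$ and $B$ with input set $\X$, a post-processing
$A'=\Gamma A$ of $A$, and a number $\eta\in(0,1]$, such that
\begin{equation}\label{seed}
\norm{A'z}\ge(1-\eta)\norm{Az}+\eta\norm{Bz},\qquad z\in\R^\X .
\end{equation}
For $m\ge1$, define channels with input set $\X^m$ by
\[
K_\ell:=A^{\otimes\ell}\otimes B^{\otimes(m-\ell)}\quad(0\le\ell\le m),\qquad
K:=0\cdot K_0\oplus\bigoplus_{\ell=1}^m\frac1m\,K_\ell .
\]
An output of $K$ consists of a \emph{level} $\ell$ and $m$ \emph{letters}. The channel $\Phi_m$
keeps the level $\ell$, applies $\Gamma$ to the $\ell$-th letter if $\ell\ge1$, and leaves the
other letters unchanged. The code is
\[
\C_m:=\{Kp\,:\,p\text{ is a probability vector on }\X^m\}.
\]
Its dimension is at most $|\X|^m$. For commuting states, $S_f(p\|q)=\sum_xq(x)f(p(x)/q(x))$
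denotes the classical $f$-divergence.

\begin{prop}\label{prop:telescope}
Under \eqref{seed} the following hold.
\begin{enumerate}
\item\label{item:norm}
$\norm{Kz}-\norm{\Phi_mKz}\le(\eta/m)\norm z$ for every real vector $z$.
\item\label{item:pair}
$\delta_2(\Phi_m,\C_m)\le2\eta/m$.
\item\label{item:f}
If $f\ge0$ is convex and $p,q$ are strictly positive probability vectors, then
\[
S_f(Kp\|Kq)-S_f(\Phi_mKp\|\Phi_mKq)\le\frac\eta m\,S_f(p\|q).
\]
\end{enumerate}
\end{prop}
\begin{proof}
Let $\tilde K$ be obtained from $K$ by moving the weight $\eta/m$ from level $m$ to level $0$.
Applying Lemma \ref{lemma:tensor} to \eqref{seed} in the $\ell$-th coordinate, we get
\[
\norm{\Phi_mKz}\ge\frac1m\sum_{\ell=1}^m\big((1-\eta)\norm{K_\ell z}+\eta\norm{K_{\ell-1}z}\big)
=\norm{\tilde Kz}.
\]
Moreover, $\norm{Kz}-\norm{\tilde Kz}\le(\eta/m)\norm{K_mz}$, which proves \ref{item:norm}.

By Blackwell's theorem, for any $p$ and $q$ there is a stochastic matrix that maps $\Phi_mKp$ to
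$\tilde Kp$ and $\Phi_mKq$ to $\tilde Kq$. Since $\norm{Kp-\tilde Kp}=2\eta/m$, and likewise for
$q$, this gives \ref{item:pair}. By the monotonicity of classical $f$-divergences, it also bounds
the left-hand side of \ref{item:f} by
\[
S_f(Kp\|Kq)-S_f(\tilde Kp\|\tilde Kq)=\frac\eta m\big(S_f(K_mp\|K_mq)-S_f(K_0p\|K_0q)\big)
\le\frac\eta m\,S_f(p\|q).\qedhere
\]
\end{proof}

For $z\in\R^\X$, write $s(z):=\sum_xz(x)$ and $e(z):=\norm z-|s(z)|$. The \emph{exclusion channel}
on $\X$ outputs a uniformly chosen element different from its input. It satisfies
\begin{equation}\label{exclusion}
\norm{Bz}\le|s(z)|+\frac{e(z)}{|\X|-1}.
\end{equation}
Indeed, $z$ is the sum of a vector of constant sign with norm $|s(z)|$ and a vector $z'$ with
$s(z')=0$ and norm $e(z)$, and $Bz'=-z'/(|\X|-1)$.

We now choose the channels that give the sharp bound. Let $\X:=\{\pm1/\sqrt3\}^3$ be the set of
vertices of a cube on the unit sphere of $\R^3$, and let $0<h\le1/5$. Partition the sphere into
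finitely many cells of diameter at most $h$. Concentrate the normalized area of each cell at one
of its points, and average the resulting measure with its image under $v\mapsto-v$. Call the
result $\nu$. A coordinate of a uniform point on the sphere is uniform on $[-1,1]$. Hence, for
every unit vector $w$ and every interval $J$ of length $4h$,
\begin{equation}\label{zone}
\nu\{v:w\cdot v\in J\}\le3h .
\end{equation}
The channel $A$ has output set $\X\sqcup(\supp\nu\times\{+,-\})$, and its non-zero entries are
\begin{equation}\label{A}
A(x|x):=\frac12,\qquad
A\big((v,\pm)\,\big|\,x\big):=\frac{\nu(v)}4\Big(1+\Big(\frac12\pm h\Big)x\cdot v\Big).
\end{equation}
The post-processing $\Gamma$ discards the sign, and $B$ is the exclusion channel on $\X$.

\begin{lemma}\label{lemma:seed}
These channels satisfy \eqref{seed} with $\eta=18h^2$, and $\delta(\Phi_m,\C_m)\ge h/92$ for
every $m\ge1$.
\end{lemma}
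\begin{proof}
Let $z\in\R^\X$, and put $s:=s(z)$, $e:=e(z)$ and $b:=\sum_xz(x)x\in\R^3$. From \eqref{A} we have
$\norm{Az}\ge|s|+e/2$. Together with \eqref{exclusion}, this gives $\norm{Az}-\norm{Bz}\ge e/3$.
The identity $(|\alpha+\beta|+|\alpha-\beta|)/2=\max\{|\alpha|,|\beta|\}$ gives
\[
\norm{Az}-\norm{A'z}=\frac12\sum_v\nu(v)\big(h|b\cdot v|-|s+b\cdot v/2|\big)_+ .
\]
A non-zero summand requires $|s+b\cdot v/2|<h|b|$. By \eqref{zone}, the right-hand side is therefore
at most $3h^2|b|/2$. If it is non-zero, then $|s|\le3|b|/4$. As $|b|\le\norm z=|s|+e$, we then have
$|b|\le4e$. Thus
\[
\norm{Az}-\norm{A'z}\le6h^2e\le18h^2\big(\norm{Az}-\norm{Bz}\big),
\]
which is \eqref{seed}.

To bound the recovery error we use a decision problem. Let $\U$ consist of the zero function on
$\X^m$ and the functions
\[
u_{\ell,v,y}(x):=3\,x_\ell\cdot v-\frac12-40\cdot\mathbf 1\{x_j=y_j\text{ for some }j>\ell\},
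\]
where $1\le\ell\le m$, $v\in\supp\nu$ and $y=(y_j)_{j>\ell}\in\X^{m-\ell}$. For a channel $N$ with
input set $\X^m$, let
\[
\val(N):=\sum_o\max_{u\in\U}\,8^{-m}\sum_xu(x)N(o|x),
\]
where $o$ runs over the outputs. This is the best expected payoff when $x$ is uniform and $u$ is
chosen after seeing the output. It does not increase under post-processing. All payoffs lie in an
interval of length $46$. Hence, for two channels with the same output set,
\begin{equation}\label{Lipschitz}
|\val(N)-\val(N')|\le23\max_x\norm{N(\cdot|x)-N'(\cdot|x)} .
\end{equation}

We compare $\val(K)$ with $\val(\Phi_mK)$. For both channels, the coordinates of $x$ are
independent given the output. Outputs at level $\ell$ whose $\ell$-th letter belongs to $\X$ are
unchanged by $\Phi_m$, and they contribute equally to the two values. For the other outputs we use
that a uniform element $x$ of $\X$ has mean zero and $\Ex\,xx^{\mathrm T}=I/3$.

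Consider an output of $K$ at level $\ell$, with $\ell$-th letter $(v,+)$ and later letters $y$.
The conditional mean of $x_\ell$ is $(1/2+h)v/3$, and $x_j\ne y_j$ for all $j>\ell$. So
$u_{\ell,v,y}$ has conditional expectation $h$. These outputs have total probability $1/4$. The
outputs with $\ell$-th letter $(v,-)$ contribute at least zero.

Now consider an output of $\Phi_mK$ at level $\ell$, with $\ell$-th letter $v$. Then $x_\ell$ has
conditional mean $v/6$, and takes each of its values with conditional probability at least $1/16$.
For $j>\ell$, the conditional mean of $x_j$ has length $1/7$. The conditional expectation of
$u_{\ell',v',y'}$ is therefore at most
\[
\frac36-\frac12\ \text{ if }\ell'=\ell,\qquad
\frac37-\frac12\ \text{ if }\ell'>\ell,\qquad
\frac52-\frac{40}{16}\ \text{ if }\ell'<\ell .
\]
None of these numbers is positive, so these outputs contribute zero.

It follows that $\val(K)-\val(\Psi\Phi_mK)\ge\val(K)-\val(\Phi_mK)\ge h/4$ for every $\Psi$, and
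\eqref{Lipschitz} completes the proof.
\end{proof}

\begin{thm}\label{thm:sharp}
For $n\ge8$ and $0<\ep\le1$, let $\delta^*(n,\ep)$ be the supremum of $\delta(\Phi,\C)$ over all
channels and all codes of dimension at most $n$ with $\ep_T(\Phi,\C)\le\ep$. Then
\[
\frac1{1200}\min\big\{1,\sqrt{\ep\log n}\big\}\le\delta^*(n,\ep)\le
240\min\big\{1,\sqrt{\ep\log n}\big\}.
\]
The same bounds hold if the condition $\ep_T\le\ep$ is replaced by $\delta_2\le\ep$, and also if only
classical channels and commuting codes are allowed.
\end{thm}
\begin{proof}
The upper bound follows from Theorem \ref{thm:upper} and $\delta\le2$. For the lower bound, take
$m:=\lfloor\log_8n\rfloor$ and $h:=\min\{1/5,\sqrt{\ep m}/6\}$. Proposition \ref{prop:telescope} and
Lemma \ref{lemma:seed} give $\ep_T\le\delta_2\le36h^2/m\le\ep$ and $\delta\ge h/92$. It remains to
note that $m\ge(\log n)/(2\log8)$.
\end{proof}

Every state of $\C_m$ is at most $8^m$ times the image of the uniform distribution. The same
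example thus shows that the dependence on $R$ in Theorem \ref{thm:upper}\ref{item:radius} cannot be
improved. If the dimension is unrestricted, the failure of recovery can be made complete, even
when the loss is small relative to each distance.

\begin{thm}\label{thm:extreme}
For every $\ep>0$ there are a classical channel $\Phi$ and a commuting code $\C$ such that
\begin{enumerate}
\item $\norm{\Phi(X)}\ge(1-\ep)\norm X$ for every $X$ in the real span of $\C$;
\item $\delta_2(\Phi,\C)\le\ep$;
\item for every channel $\Psi$ there is a $\rho\in\C$ with $F(\rho,\Psi(\Phi(\rho)))^2\le\ep$.
\end{enumerate}
\end{thm}
\begin{proof}
Choose integers $q$ and $r$ with $2/q+(5/6)^r\le\ep$, and then $m\ge\max\{2,q\}/\ep$. On three
symbols, let $E$ be the channel that erases its input with probability $1/2$, and let $D$ be the
exclusion channel. By \eqref{exclusion}, $\norm{Dz}\le|s(z)|+e(z)/2=\norm{Ez}$.

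Put $\X:=\{1,2,3\}^r\times\{1,\dots,q\}$, and call the first $r$ components the digits and the last
one the tag. Let $A:=E^{\otimes r}\otimes\id$, and let $\Gamma$ discard the tag. Let $B$ apply
$D^{\otimes r}$ to the digits and discard the tag. Using Lemma \ref{lemma:tensor} $r$ times, we get
\eqref{seed} with $\eta=1$. With $K$ and $\Phi_m$ as above, define
\[
K^\sharp:=\Big(1-\frac1q\Big)K\oplus\frac1q\id,\qquad\Phi:=\Phi_m\oplus\id,
\]
and let $\C$ be the image under $K^\sharp$ of all probability vectors. Since
$\norm{K^\sharp z}\ge\norm z/q$, Proposition \ref{prop:telescope} gives (i) and (ii).

Let $x\in\X^m$ be uniform. Call an output $o$ of $K^\sharp$ consistent with $x$ if
$K^\sharp(o|x)>0$. Suppose that we see an output of $\Phi K^\sharp$ at level $\ell$ of the first
summand, and try to name a consistent $o$.

If $o$ has level at least $\ell$, or lies in the second summand, then it specifies the tag of
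$x_\ell$. This tag is conditionally uniform, so $o$ is consistent with conditional probability at
most $1/q$. If $o$ has level less than $\ell$, then it excludes one value of each digit of $x_\ell$.
It is then consistent with conditional probability at most $(2/3)^k$, where $k$ is the number of
digits of $x_\ell$ that were erased. The mean of $(2/3)^k$ is $(5/6)^r$.

The second summand is seen with probability $1/q$. Altogether, any recovery produces a consistent
output with probability at most $2/q+(5/6)^r\le\ep$. Hence, for some $x$, the state
$\rho:=K^\sharp(\cdot|x)$ and its support projection $\Pi$ satisfy
$\Tr\Pi\,\Psi(\Phi(\rho))\le\ep$. This trace is an upper bound on the squared fidelity.
\end{proof}

For two classical states, the recovery error is at most a constant times $\ep_T$ \cite{Torgersen}.
The next example shows that this fails for two quantum states: the exponent $1/2$ in Theorem
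\ref{thm:upper} is optimal already for $n=2$.

\begin{ex}\label{ex:two}
Let $0<h\le1/2$, $N:=\lceil1/h\rceil$, and $s_k:=1/2+(k-1/2)/N$ for $k=1,\dots,N$. Put
$\psi:=\cos h\,|0\rangle+\sin h\,|1\rangle$ and
\[
\rho:=\frac1N\sum_ks_k\pr k\otimes\pr\psi,\qquad\sigma:=\frac1N\sum_k\pr k\otimes\pr0 .
\]
Let $\Phi$ be the partial trace over the qubit, and $\C:=[\rho,\sigma]$. For $\gamma\ge0$, the
trace norm of $\rho-\gamma\sigma$ decreases under $\Phi$ by
\[
\frac1N\sum_k\Big(\sqrt{(s_k-\gamma)^2+4s_k\gamma\sin^2h}-|s_k-\gamma|\Big).
\]
If $\gamma\ge2$, each summand is at most $12h^2$. If $\gamma\le2$, the $k$-th summand is at most
$\min\{4h,\,6h^2/|s_k-\gamma|\}$. Summing gives $\ep_T=O(h^2\log(1/h))$.

Now let $X:=|0\rangle\langle1|+|1\rangle\langle0|$, and define
\[
U:=\sum_k\pr k\otimes(2s_kI+X),\qquad V:=-\sum_k\pr k\otimes\big(s_k^2I+s_kX+\pr1\big).
\]
For real $\lambda$, the $k$-th block of $\lambda^2I-\lambda U-V$ is
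$\left[\begin{smallmatrix}t^2&-t\\-t&t^2+1\end{smallmatrix}\right]\ge0$, where $t:=\lambda-s_k$.
Hence, for every channel $\Psi$,
\[
\Tr U\Psi(\Phi(\rho))+\Tr V\Psi(\Phi(\sigma))=\frac1N\sum_k\Tr(s_kU+V)\Psi(\pr k)
\le\frac1N\sum_ks_k^2 .
\]
On the other hand, $\Tr U\rho+\Tr V\sigma=\frac1N\sum_ks_k^2+\sin2h$. Since $\|U\|\le4$ and
$\|V\|\le5$, we obtain $\delta(\Phi,\C)\ge h/9$.
\end{ex}

\section{Stability of the $f$-divergence criteria}\label{sec:fdiv}

Let $f$ be a continuous convex function on $[0,+\infty)$. For states with
$\supp\rho\le\supp\sigma$, the standard quantum $f$-divergence is
\[
S_f(\rho\|\sigma):=\Tr\sigma^{1/2}f(L_\rho R_{\sigma^{-1}})(\sigma^{1/2}),
\]
where $L$ and $R$ denote left and right multiplication \cite{HMPB}.

\begin{defin}
Let $\ep_f(\Phi,\C)$ be the supremum of $S_f(\rho\|\sigma)-S_f(\Phi(\rho)\|\Phi(\sigma))$ over all
$\rho,\sigma\in\C$ with $\supp\rho\le\supp\sigma$. We call $S_f$ \emph{stable} if
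$\ep_f(\Phi_k,\C_k)\to0$ implies $\delta(\Phi_k,\C_k)\to0$ for every sequence of channels and codes,
with no restriction on their dimensions.
\end{defin}

\begin{prop}\label{prop:unstable}
If $\liminf_{x\to\infty}f(x)/(x\log x)=0$, then $S_f$ is not stable. This is witnessed by commuting
states, so it holds for every quantum extension of the classical $f$-divergence.
\end{prop}
\begin{proof}
Subtracting an affine function changes neither $\ep_f$ nor the hypothesis. We may thus assume that
$f\ge0$ and $f(1)=0$. Then $f\le f(0)$ on $[0,1]$, and $f(x)/x$ is non-decreasing on $[1,\infty)$.

Take the channels of Lemma \ref{lemma:seed} with $h=1/5$. Let $u$ be the uniform distribution on
$\X^m$, and put $\C_m':=\{Kp:p\ge u/2\}\subset\C_m$, with $p$ a probability vector. As in the proof of
Theorem \ref{thm:upper},
\[
\delta(\Phi_m,\C_m')\ge\tfrac13\,\delta(\Phi_m,\C_m)\ge1/1380 .
\]
Choose $x_j\to\infty$ with $f(x_j)/(x_j\log x_j)\to0$, and let $m_j:=\lfloor\log_8(x_j/2)\rfloor$.
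For $m=m_j$ and probability vectors $p,q\ge u/2$, all ratios $p(x)/q(x)$ are at most $x_j$. Hence
$S_f(p\|q)\le f(0)+f(x_j)/x_j$. By Proposition \ref{prop:telescope}\ref{item:f},
\[
\ep_f(\Phi_{m_j},\C'_{m_j})\le\frac1{m_j}\Big(f(0)+\frac{f(x_j)}{x_j}\Big)\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{rem}\label{rem:Renyi}
Take $f(x)=\alpha x+1-\alpha-x^\alpha$ with $0<\alpha<1$, so that
$S_f(\rho\|\sigma)=1-\Tr\rho^\alpha\sigma^{1-\alpha}\le1$. On $\C_m'$, the quantity
$\Tr\rho^\alpha\sigma^{1-\alpha}$ is at least $1/2$, and it increases by at most $1/m$ under $\Phi_m$.
Thus $-\log\Tr\rho^\alpha\sigma^{1-\alpha}$ decreases by at most $2/m$, uniformly in $\alpha$.
Consequently the Chernoff distance, the fidelity, and each R\'enyi relative entropy of order
$\alpha\in(0,1)$ change by $O(1/\log n)$ on these codes of dimension at most $n=8^m$, while the
recovery error stays bounded away from zero.
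\end{rem}

For the converse, assume that $f$ is operator convex. By \cite[Theorem 8.1]{HMPB},
\begin{equation}\label{representation}
f(x)=f(0)+ax+bx^2+\int_{(0,\infty)}\Big(\frac x{1+t}+\vfi_t(x)\Big)d\mu_f(t),\qquad
\vfi_t(x):=-\frac x{x+t},
\end{equation}
where $b\ge0$ and $\mu_f$ is a positive measure with $\int(1+t)^{-2}d\mu_f(t)<\infty$. For
$f(x)=x\log x$ we have $b=0$, and $\mu_f$ is the Lebesgue measure.

\begin{prop}\label{prop:stable}
Assume that $d\mu_f(t)\ge g(t)\,dt$ for a continuous, strictly positive function $g$ on $(0,\infty)$.
\begin{enumerate}
\item\label{item:general}
For every code of dimension at most $n$, where $n\ge2$, and every $u\in(0,1]$,
\[
\delta(\Phi,\C)\le150\Big(4u+\frac{\ep_f}{\min_{[u,1/u]}g}\Big)^{1/2}\sqrt{\log n}.
\]
\item\label{item:stable}
If $\liminf_{t\to\infty}g(t)>0$, then $S_f$ is stable. More precisely, for every code and every $u>0$,
\[
\delta(\Phi,\C)\le2\Big(u+\frac{\ep_f}{\inf_{[u,\infty)}g}\Big)^{1/2}.
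\]
\end{enumerate}
\end{prop}
\begin{proof}
For $\rho,\sigma\in\C$ with $\supp\rho\le\supp\sigma$, let $\Delta_t$ be the decrease of
$S_{\vfi_t}(\rho\|\sigma)$ under $\Phi$. The divergences belonging to $\vfi_t$ and to $x^2$ are
monotone \cite[Theorem 4.3]{HMPB}, and affine functions give constants. Hence $\Delta_t\ge0$, and
\eqref{representation} gives
\[
\Delta(\rho\|\sigma)=\int_0^\infty\Delta_t\,dt,\qquad\int_0^\infty\Delta_t\,g(t)\,dt\le\ep_f .
\]
The inequalities $-1\le\vfi_t\le0$ and $0\le\vfi_t(x)+x/t\le x^2/t^2$ give
\[
\Delta_t\le\min\{1,\ t^{-2}\Tr\rho^2\sigma^{-1}\}.
\]
If $\rho\le3\sigma$, then $\Tr\rho^2\sigma^{-1}\le3$. Splitting the first integral at $u$ and $1/u$, we
get $\eloc\le4u+\ep_f/\min_{[u,1/u]}g$, and Theorem \ref{thm:upper} gives \ref{item:general}. For an
arbitrary pair, splitting at $u$ gives $\Delta(\rho\|\sigma)\le u+\ep_f/\inf_{[u,\infty)}g$. Now
\ref{item:stable} follows from \eqref{Lambda} and Lemma \ref{lemma:minimax}.
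\end{proof}

\begin{thm}\label{thm:fdiv}
Let $f$ be as in \eqref{representation} with $b=0$. Assume that $\mu_f$ has a continuous, strictly
positive density $g$ which has a limit in $[0,+\infty]$ at infinity. The following are equivalent:
\begin{enumerate}
\item $S_f$ is stable.
\item $S_f$ is stable on classical channels and commuting codes.
\item $\lim_{x\to\infty}f(x)/(x\log x)>0$.
\item $\lim_{t\to\infty}g(t)>0$.
\end{enumerate}
\end{thm}
\begin{proof}
For $x>1$, the function
\[
k_x(t):=\frac1{\log x}\Big(\frac1{1+t}-\frac1{x+t}\Big)
\]
is a probability density on $(0,\infty)$, and $f(x)/(x\log x)=o(1)+\int k_xg\,dt$ as $x\to\infty$. For
fixed $T$, both $\int_0^Tk_x\,dt$ and $\int_0^Tk_xg\,dt$ are $O(1/\log x)$. Hence the limits in (iii) and
(iv) exist together and are equal. The implication (i)$\Rightarrow$(ii) is trivial,
(ii)$\Rightarrow$(iii) is Proposition \ref{prop:unstable}, and (iv)$\Rightarrow$(i) is Proposition
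\ref{prop:stable}.
\end{proof}

\begin{ex}
For $f(x)=\operatorname{sgn}(\alpha-1)x^\alpha$ with $\alpha\in(0,1)\cup(1,2)$, the density $g(t)$ is a
positive multiple of $t^{\alpha-1}$ \cite[Example 8.3]{HMPB}. Exact preservation of any one of these
divergences on a code implies correctability \cite[Theorem 7.1]{HMPB}. By Theorem \ref{thm:fdiv}, the
criterion is stable precisely when $\alpha>1$. For $\alpha<1$ and $\ep_f\le1$, Proposition
\ref{prop:stable}\ref{item:general} gives
\[
\delta(\Phi,\C)^2\le C_\alpha\,\ep_f^{1/(2-\alpha)}\log n,
\]
with $C_\alpha$ depending only on $\alpha$. Remark \ref{rem:Renyi} shows that the dependence on $n$
cannot be removed.
\end{ex}

\section{Closing remarks}\label{sec:closing}

The reason for the factor $\log n$ is that information about a code state can be stored at about
$\log n$ different resolutions. A channel may damage all of them, while any single pair of mixtures
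detects the damage at only one. The relative entropy gives the same weight to every scale of the
likelihood ratio, and so it adds up these losses. By Proposition \ref{prop:unstable}, no
$f$-divergence of slower growth can do so.

Several points remain open. We have not optimized the constants. For $2\le n<8$, Theorem
\ref{thm:upper} and Example \ref{ex:two} determine the worst recovery error only up to a factor
$\sqrt{\log(1/\ep)}$. We do not know whether $\log(R/\ep)$ can be replaced by $\log(2R)$ in Theorem
\ref{thm:upper}\ref{item:radius}, nor what the optimal exponent is for the R\'enyi relative entropies.
Theorem \ref{thm:fdiv} does not classify all operator convex functions, since its sufficiency part
does not cover singular representing measures.

Finally, our upper bounds assume complete positivity, through \eqref{universal}. The questions about
positive maps raised in \cite{HMPB} are not settled here. This applies in particular to the existence
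of a map that is neither completely positive nor completely copositive, but all of whose tensor powers
are positive. To our knowledge that problem is still open \cite{MRW,DBH}.

\end{document}
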